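\documentclass{article}

\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}[1]{\mathsf{#1}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\fsp}{\cc{FS_2P}}
\newcommand{\Avoid}{\cc{Avoid}}
\newcommand{\ioSIZE}{i.o.\text{-}\cc{SIZE}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lex}{<_{\mathrm{lex}}}

\title{Symmetric Exponential Time Requires Near-Maximum Circuit Size:\\ A Proof Without Histories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Improving on Chen, Hirahara and Ren \cite{CHR24}, Li \cite{Li24} solved the Range Avoidance problem ($\Avoid$) on all inputs by a single-valued $\fsp$ algorithm, and deduced that $\cc{S_2E}\not\subset\ioSIZE[2^n/n]$. The argument compresses and checks the history of an exponential-time reduction. Korten and Pitassi \cite{KP24} developed it into a reduction from $\Avoid$ to finding the minimum of a linear order.

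We give a simpler, self-contained proof of Li's theorem that uses no history. For a length-doubling circuit $G$, a two-line recursion defines linear orders on the \emph{inputs} of $G$, one for each vertex of a binary tree. Cantor's diagonal argument then shows that the minima at some two siblings, written side by side, form a string outside the image of $G$.
\end{abstract}

\section{Introduction}

Most Boolean functions on $n$ bits need circuits of about $2^n/n$ gates \cite{Sha49}. How small can a uniform complexity class be if it contains such a function? Kannan \cite{Kan82} found one in $\cc{\Sigma_3E}\cap\cc{\Pi_3E}$, and Miltersen, Vinodchandran and Watanabe \cite{MVW99} found one in $\cc{E}^{\cc{\Sigma_2P}}$. The next improvement came in 2023, when Chen, Hirahara and Ren \cite{CHR24} reached symmetric exponential time with one bit of advice. Li \cite{Li24} then removed the advice and made the bound hold at every large input length:
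\[ \cc{S_2E}\not\subset\ioSIZE[2^n/n]\;. \]
The last two results come from algorithms for the same search problem.

\paragraph{The Range Avoidance Problem}
An instance of $\Avoid$ \cite{KKMP21,Kor21} is a circuit $C:\bits^n\to\bits^{n+1}$, and a solution is an $(n+1)$-bit string that $C$ never outputs. Korten \cite{Kor21} showed that many explicit construction problems are special cases. For example, if $C$ maps descriptions of small circuits to their truth tables, then every solution is a hard truth table.

\paragraph{Single-Valued Algorithms}
To define a language we need one specific truth table at each length. An algorithm that relies on provers or on randomness must therefore return the same solution in all its successful runs. Such an algorithm is called \emph{single-valued}. In the $\fsp$ setting, a polynomial-time verifier hears from two provers, and it must print the canonical solution as long as one of them is honest.

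\subsection{Our Results}

The theorems below are known. Our contribution is the proof.

\subsubsection{Algorithm for the Range Avoidance Problem}

We prove the main theorem of \cite{Li24} in full: for every circuit, at every input length, and with one bit of stretch.

\begin{theorem}[\cite{Li24}]\label{thm:main}
$\Avoid$ has a single-valued $\fsp$ algorithm. On every circuit $C:\bits^n\to\bits^{n+1}$, it outputs a string $y_C\in\bits^{n+1}\setminus\Img(C)$.
\end{theorem}

The proof invokes no outside result. Along the way it shows that $\Avoid$ is polynomial-time Turing reducible to finding the minimum of a linear order (Theorem~\ref{thm:min}), a fact due to Korten and Pitassi \cite{KP24}.

\subsubsection{Circuit lower bounds and explicit constructions}

For completeness we also derive the lower bound.

\begin{corollary}[\cite{Li24}]\label{cor:lb}
$\cc{S_2E}\not\subset\ioSIZE[2^n/n]$, and the same is true relative to any oracle.
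\end{corollary}

The other consequences in \cite{Li24} follow from these two statements as they do there. In particular, Cai's inclusion $\cc{S_2P}\subseteq\cc{ZPP}^{\cc{NP}}$ \cite{Cai07} transfers the lower bound to $\cc{ZPE}^{\cc{NP}}$ and $\cc{\Sigma_2E}\cap\cc{\Pi_2E}$. Applied to each bit of $y_C$, it gives pseudodeterministic $\cc{FZPP}^{\cc{NP}}$ algorithms for the construction problems that reduce to $\Avoid$.

\subsection{Proof Overview}

\subsubsection{Earlier Proofs}

The essential case is a circuit $G:\bits^n\to\bits^{2n}$, with output halves $G_0$ and $G_1$. A string placed at the root of a binary tree determines a value at every vertex: the children of a vertex with value $v$ receive $G_0(v)$ and $G_1(v)$. This is the GGM tree \cite{GGM86}. Korten's reduction \cite{Kor21}, which goes back to Je\v{r}\'abek \cite{Jer04}, runs it in reverse. It starts from leaf values that no root produces, and inverts $G$ upwards until an inversion fails.

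In \cite{CHR24} and \cite{Li24}, the provers describe the history of this process. Li's history is a partially assigned tree of exponential size. Li shows that under a post-order traversal it splits into $O(n)$ fully assigned subtrees, and so has a short description. The verifier must parse such descriptions, read values from them, and select between two histories that may stop at different vertices. A closure theorem from \cite{CHR24} is then used to handle one bit of stretch.

The closest earlier work, and the simplest earlier route we know, is that of Korten and Pitassi \cite{KP24}. They isolated the Linear Ordering Principle as the source of the canonical solution, and reduced $\Avoid$ to it. Their reduction follows Li's approach, and the objects it orders are short descriptions of partial histories.\footnote{This account of the construction in \cite{KP24} is from memory, and our comparison with it concerns the structure of the argument. No proof below depends on it.} See \cite{GGLS25,HV26} for later work on this principle.

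\subsubsection{Ordering Strings Instead of Histories}

We order the $n$-bit strings themselves. Every string is a legal candidate, so there is nothing to compress, parse or validate.

Each vertex $p$ of the tree gets its own order $<_p$, with minimum $m_p$. The order at $p$ ranks $x$ first by $G_0(x)$ in the order of the left child, and then by $G_1(x)$ in the order of the right child. The best possible value of $G(x)$ is thus $m_{p0}\circ m_{p1}$, and the minimum attains it if any string does. In other words,
\[ G(m_p)=m_{p0}\circ m_{p1}\qquad\text{or}\qquad m_{p0}\circ m_{p1}\notin\Img(G)\;. \]
As long as the first alternative holds, $G$ carries minima to minima on the way down the tree. The tree has height $n$, so the root minimum $r$ is also the name of a leaf. We choose the leaf orders diagonally: the value that the root $r$ sends to the leaf $r$ is not the minimum there. Hence the second alternative holds somewhere on the path to that leaf (Figure~\ref{fig:path}).

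\begin{figure}[h]
\begin{center}
\begin{tikzpicture}[level distance=0.9cm,
  level 1/.style={sibling distance=3.6cm},
  level 2/.style={sibling distance=2.4cm},
  level 3/.style={sibling distance=1.6cm},
  every node/.style={rectangle,draw}]
\node[very thick] {$m_\eps$}
  child { node {$m_0$} }
  child { node[very thick] {$m_1$}
    child { node[very thick] {$m_{10}$}
      child { node {$m_{100}$} }
      child { node {$m_{101}$} } }
    child { node {$m_{11}$} } };
\end{tikzpicture}
\end{center}
\caption{The $2n+1$ minima that are used when $n=3$ and $r=m_\eps=101$. The two children of some bold vertex form a string outside $\Img(G)$.}
\label{fig:path}
\end{figure}

\subsubsection{From Minima to $\fsp$}

An honest prover lists the minima that the algorithm needs. The verifier merges the two provers' lists and takes each minimum over the merged list. A dishonest prover has no effect, since no string is smaller than a true minimum.

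\subsubsection{Sources of the Ideas}

Combining the tree with Cantor's diagonal is the idea behind the Paris--Wilkie--Woods proof of the weak pigeonhole principle \cite{PWW88}, and our recursion is related to the domain-halving proof of Maciel, Pitassi and Woods \cite{MPW02}. The priority ``left child, right child, then the vertex itself'' is Li's post-order, and our comparison procedure follows a disagreement down the tree as Li's selector does \cite{Li24}. The use of linear orders is due to \cite{KP24}. The steps of Section~\ref{sec:lb} are standard, and are credited where they appear. What we believe to be new is Section~\ref{sec:orders}: the orders on the inputs of $G$, and the observation that their minima already contain a solution.

\section{Preliminaries}

Throughout, $n\ge1$ and logarithms are in base $2$. A gate computes any Boolean function of two arguments, and the size of a circuit is its number of gates.

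\begin{definition}
$\ioSIZE[s(n)]$ is the class of languages whose restriction to $\bits^n$ has a circuit of size at most $s(n)$ for infinitely many $n$.\footnote{No constant factor is hidden, since every function has circuits of size $O(2^n/n)$.}
\end{definition}

\begin{definition}[Symmetric alternation \cite{Can96,RS98,CHR24}]
A verifier $V$ \emph{computes $f$ with witness length $\ell$} if for every input $z$ there are $\pi_1^*,\pi_2^*\in\bits^{\ell(|z|)}$ such that
\[ V(z,\pi_1^*,\pi)=V(z,\pi,\pi_2^*)=f(z)\qquad\text{for all }\pi\in\bits^{\ell(|z|)}\;. \]
If $\ell$ and the running time of $V$ are polynomial, this is a \emph{single-valued $\fsp$ algorithm} with output $f(z)$. A language is in $\cc{S_2E}$ if its characteristic function is computed in this sense with witness length and time $2^{O(|z|)}$.
\end{definition}

\begin{definition}[Minimum queries]
A \emph{minimum query} is a circuit that computes the comparison relation of a strict linear order on some set $\bits^k$. Its answer is the least element of that order.
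\end{definition}

\section{Ordering the GGM Tree}\label{sec:orders}

\paragraph{Notation.}
We write $\eps$ for the empty string, $\circ$ for concatenation, and $\lex$ for the lexicographic order. In this section we fix a circuit $G:\bits^n\to\bits^{2n}$ and write $G(x)=G_0(x)\circ G_1(x)$, where both halves have $n$ bits.

\subsection{The GGM Tree}

The vertices of the tree are the binary strings $p$ of length at most $n$. The root is $\eps$, and the children of $p$ are $p0$ and $p1$. The leaves are the strings of length $n$, so every leaf is also an input of $G$. The value at $p$ when $x$ is placed at the root is denoted $G_p(x)$:
\[ G_\eps(x):=x,\qquad G_{pb}(x):=G_b(G_p(x))\quad\text{for }b\in\bits\;. \]

\subsection{One Order per Vertex}

\begin{definition}\label{def:orders}
Define an order $<_p$ on $\bits^n$ for each vertex $p$, starting from the leaves.
\begin{enumerate}
\item If $|p|=n$, then $<_p$ is the lexicographic order with the string $G_p(p)$ moved to the last place.
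\item If $|p|<n$, compare $x\ne x'$ at the first coordinate in which the triples
\[ \bigl(G_0(x),\,G_1(x),\,x\bigr)\qquad\text{and}\qquad\bigl(G_0(x'),\,G_1(x'),\,x'\bigr) \]
differ. The three coordinates are ordered by $<_{p0}$, $<_{p1}$ and $\lex$, respectively.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:compare}
Each $<_p$ is a strict linear order. Given $G,p,x,x'$, one can decide whether $x<_p x'$ in polynomial time.
\end{lemma}

\begin{proof}
The leaf orders are linear. A lexicographic product of linear orders is linear, and distinct strings have distinct triples, so the other orders are linear by induction.

Finding the first coordinate in which two triples differ requires only equality tests on strings. A comparison at an internal vertex therefore makes two evaluations of $G$ and at most \emph{one} recursive comparison, at a child. A comparison at a leaf $p$ makes $n$ evaluations to compute $G_p(p)$. In total $G$ is evaluated at most $3n$ times.
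\end{proof}

\subsection{The Minima Contain a Solution}

Let $m_p$ be the least element of $<_p$, and let $r:=m_\eps$.

\begin{lemma}\label{lem:key}
Some proper prefix $p$ of $r$ (possibly $\eps$) satisfies $G(m_p)\ne m_{p0}\circ m_{p1}$. For every such $p$, we have $m_{p0}\circ m_{p1}\notin\Img(G)$.
\end{lemma}

\begin{proof}
Suppose that $G(m_p)=m_{p0}\circ m_{p1}$ for every proper prefix $p$ of $r$. Starting from $G_\eps(r)=m_\eps$, induction on $|p|$ gives $G_p(r)=m_p$ for every prefix $p$ of $r$. In particular $G_r(r)=m_r$. But $G_r(r)$ is last in $<_r$ and $m_r$ is first, among $2^n\ge2$ strings. This contradiction proves the first claim.

Now let $G(m_p)\ne m_{p0}\circ m_{p1}$, and suppose that $G(x)=m_{p0}\circ m_{p1}$ for some $x$. The triples of $x$ and $m_p$ then first differ in one of the first two coordinates. In that coordinate the triple of $x$ holds the least element, $m_{p0}$ or $m_{p1}$. So $x<_p m_p$, which is impossible.
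\end{proof}

\section{Circuit Lower Bound for $\cc{S_2E}$}\label{sec:lb}

\subsection{An Algorithm with Minimum Queries}

Lemma~\ref{lem:key} handles length-doubling circuits. We reach one bit of stretch by the usual iteration \cite{Kor21}.

\begin{theorem}\label{thm:min}
A deterministic polynomial-time algorithm with minimum queries solves $\Avoid$ on every circuit $C:\bits^n\to\bits^{n+1}$.
\end{theorem}

\begin{proof}
Extend $C$ to longer strings by $\widehat C(x\circ w):=C(x)\circ w$, where $|x|=n$. Each application of $\widehat C$ adds one bit, so $n$ applications give a circuit $G:\bits^n\to\bits^{2n}$. By Lemma~\ref{lem:compare}, a comparison circuit for any of the orders $<_p$ of $G$ can be built in polynomial time. The algorithm has two steps.
\begin{enumerate}
\item Query $r=m_\eps$. Then query $m_{p0}$ and $m_{p1}$ for all proper prefixes $p$ of $r$. Take the shortest such $p$ with $G(m_p)\ne m_{p0}\circ m_{p1}$, and set $y_n:=m_{p0}\circ m_{p1}$.
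\item For $k=n,n-1,\dots,1$, split the $(n+k)$-bit string $y_k$ as $u\circ w$ with $|u|=n+1$. Order $\bits^n$ by putting the preimages of $u$ under $C$ before all other strings, with $\lex$ inside each group, and query the minimum $x$. If $C(x)\ne u$, output $u$ and halt. Otherwise set $y_{k-1}:=x\circ w$.
\end{enumerate}
Any output $u$ is correct: if $u$ had a preimage, then $x$ would be one. If there were no output, we would have $\widehat C(y_{k-1})=y_k$ for every $k$, and hence $G(y_0)=y_n$. This is impossible, because $y_n\notin\Img(G)$ by Lemma~\ref{lem:key}.
\end{proof}

\subsection{Single-valued $\fsp$ Algorithm}

It is known that two provers can supply the answers to minimum queries \cite{KP24}, much as they can for $\cc{NP}$ queries \cite{RS98}. We give the argument directly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be the algorithm of Theorem~\ref{thm:min}, and let $y_C$ be its output on $C$. This string depends only on $C$, since each query has exactly one answer. Note that $A$ makes at most $3n+1$ queries, all about orders on $\bits^n$.

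The verifier reads the first $(3n+1)n$ bits of each witness as a list of $n$-bit strings, and lets $W$ be the union of the two lists. It simulates $A(C)$, answering each query by scanning $W$ for its least element in the queried order, and prints the output of the simulation. If the simulation gets stuck or produces no output, it prints $\bot$. This takes polynomial time.

Let $\pi^*$ be the list of answers in the true run of $A(C)$, padded with zeros, and suppose that one of the two witnesses is $\pi^*$. If the simulation agrees with the true run up to some query, then the true answer to that query lies in $W$. That answer is least in all of $\bits^n$, so it is least in $W$, and the verifier uses it. By induction the simulation is the true run. The verifier therefore prints $y_C$, whatever the other witness is.
\end{proof}

\subsection{Circuit Lower Bound}

We apply Theorem~\ref{thm:main} to a truth table generator, as in \cite{Kor21,CHR24,Li24}. The encoding of circuits below is a variant of the one by Frandsen and Miltersen \cite{FM05}.

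\begin{proof}[Proof of Corollary~\ref{cor:lb}]
Let $n\ge512$ and $s:=\lfloor2^n/n\rfloor$. Encode a circuit with $n$ inputs and at most $s$ gates by a depth-first search from its output, numbering the gates in order of discovery.
\begin{itemize}
\item On arriving at a new gate, write $1$ and its $4$-bit truth table, and then visit its two arguments.
\item On arriving at an input or a gate already seen, write $0$ and its $\lceil\log(n+s)\rceil$-bit number.
\end{itemize}
If $g\le s$ gates are reached, there are $2g+1$ arrivals, of which $g$ are of the first kind. Since $n+s\le2^{n+1}/n\le2^{n-8}$, the length of the code is at most
\[ (s+1)\bigl(7+\log(n+s)\bigr)\le(2^n/n+1)(n-1)<2^n\;. \]
A decoder can tell where the code ends. So in time $2^{O(n)}$ we can build a circuit $\cc{TT}_n:\bits^{2^n-1}\to\bits^{2^n}$ that maps each padded code to the truth table of the encoded circuit, and maps all other strings to $0^{2^n}$.

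Let $L$ be the language whose truth table at each length $n\ge512$ is $y_{\cc{TT}_n}$, and which has no shorter strings. As $y_{\cc{TT}_n}\notin\Img(\cc{TT}_n)$, no circuit of size at most $2^n/n$ computes $L$ at any of these lengths. To decide whether $z\in\bits^n$ is in $L$, run the verifier of Theorem~\ref{thm:main} on $\cc{TT}_n$ and return the bit of its output indexed by $z$. This shows that $L\in\cc{S_2E}$.

Finally, fix an oracle. The proof of Theorem~\ref{thm:main} only ever evaluates $C$, so it applies unchanged when $C$ has oracle gates and the verifier has the oracle. As usual, an oracle gate with $k\ge1$ arguments counts at least $k$ towards the size. We encode it by a flag and $k$ in unary, followed by the visits to its arguments. The number of arrivals of the second kind is one plus the sum of $(\text{fan-in}-1)$ over the gates reached, which is still at most $s+1$. The code then has length at most $(s+1)(O(1)+\log(n+s))$. This is less than $2^n$ for all large $n$, and the rest of the proof is the same.
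\end{proof}

\end{document}
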